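# A short proof of global well-posedness for the inhomogeneous free boundary Navier–Stokes equations near the half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mucha, Piasecki and Shibata proved small-data global well-posedness for the free boundary problem of an inhomogeneous viscous incompressible fluid near a half-space, in every dimension $d\ge2$. We prove their $L_p$–$L_q$ theorem and its Lorentz version together, by one contraction on the flat half-space. The only fact we quote about the Stokes system is its classical maximal regularity there. Decay comes from an integration by parts, and the boundary nonlinearity is handled by a commutator identity. The proof also removes their integrability assumption on the density.

## 1. The result

Let $d\ge2$ and $\mu>0$, and let $\Omega_0=\{x_d>h(x')\}$ have unit normal $n$. Write $(\nabla W)_{ij}=\partial_jW_i$ and $DW=\nabla W+\nabla W^\top$. For a Lagrangian velocity $W$ put
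$$\xi=x+\int_0^tW\,ds,\qquad A=(\nabla\xi)^{-1},\qquad S=\mu\big(\nabla W A+(\nabla W A)^\top\big),$$
and let $(\operatorname{div}_AM)_i=\sum_{j,k}A_{kj}\partial_kM_{ij}$. The free boundary problem without surface tension, with initial density $\rho_0$, is
$$
\begin{aligned}
\rho_0W_t=\operatorname{div}_A(S-PI),\quad \operatorname{tr}(\nabla W A)&=0&&\text{in }\Omega_0,\\
(S-PI)A^\top n&=0&&\text{on }\partial\Omega_0,\\
W|_{t=0}&=U_0 .
\end{aligned}\tag{1}
$$
Fix exponents
$$0<\theta<\frac12,\quad \frac1p<\frac\theta2,\quad \frac1{q_0}=\frac{1+2\theta}d,\quad \frac1{q_1}=\frac{1+\theta}d,\quad \frac1{q_2}=\frac\theta d,\quad 1\le r\le p<\infty .$$
We measure the initial velocity by
$$\sigma=\|U_0\|_{L_{q_0}(\Omega_0)}+\sum_{i=1}^2\|U_0\|_{B^{2-2/p}_{q_i,r}(\Omega_0)} .$$
It must satisfy the usual compatibility conditions
$$\operatorname{div}U_0=0,\qquad (DU_0)n\parallel n\ \text{ on }\partial\Omega_0.\tag{2}$$
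These make sense pointwise, since $1-2/p>d/q_2$. At the borderline exponent $2/p+1/q_1=1$, which is possible only for $d=2$, the second condition takes its usual integral form. In that case we add to $\sigma$ the norm $[\tau_0]$ of the initial tangential stress, defined in (6) and (16).

**Theorem.** *There are $\varepsilon,\sigma_0,C>0$ with the following property. Assume (2), $\sigma\le\sigma_0$, and*
$$\|\rho_0-1\|_{L_\infty}\le\varepsilon,\qquad \sum_{i=1}^2\|h\|_{W^{2-1/q_i}_{q_i}(\mathbb R^{d-1})}\le\varepsilon .$$
*Then (1) has a global solution with*
$$\sum_{i=1}^2\Big(\big\|\big(W,(1+t)W_t,(1+t)\nabla^2W\big)\big\|_{L_{p,r}(\mathbb R_+;L_{q_i})}+\|W\|_{C_b([0,\infty);B^{2-2/p}_{q_i,r})}\Big)\le C\sigma .$$
*It is the only solution that belongs to $\bigcap_{i=1}^2 W^1_p(0,T;L_{q_i})\cap L_p(0,T;W^2_{q_i})$ for all $T<\infty$.*

The case $r=p$ gives Theorem 1 of Mucha, Piasecki and Shibata [MPS]. The case $r=1$ gives their Theorem 2. They also assume that $\rho_0-1$ is small in $L_{q_2}$, which we do not need.

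Our statement differs from the printed one in two further ways. Section 6 shows that both are forced.

* The compatibility conditions are left implicit in [MPS]. They follow from the conclusion, including in the borderline case.
* The smoothness index of $h$ is printed there as $2-1/p$. If $p\ge q_2$, which always holds for $d=2$, that hypothesis implies ours. If $p<q_2$, the literal statement is false. Our index $2-1/q_i$ is the one needed for the $W^2_{q_i}$ change of variables used in [MPS].

### Previous work

The Lagrangian approach goes back to Solonnikov [So]. Danchin and Mucha [DM] used it for rough densities. Shibata and Shimizu [SS] proved maximal regularity for the linearized problem in the half-space, and Shibata [S2] proved local well-posedness in general domains.

For constant density, Oishi and Shibata [OiS] obtained global $L_p$–$L_q$ solutions in the half-space for $d\ge3$. Global solutions in $L_1$-in-time Besov classes were constructed in [DHMT, OgS, SW].

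To my knowledge, [MPS] contains the only previous proof of the result considered here. It has five parts:

* decay estimates for the Stokes semigroup, with a Duhamel formula for inhomogeneous boundary data;
* a second linear theory on the curved domain;
* three estimates of the boundary term by complex interpolation of weighted spaces;
* local existence and continuation;
* a second round of linear and nonlinear estimates in Lorentz spaces.

### What is new

1. **Decay by duality.** Testing against the backward Stokes problem reduces decay to bounds for the heat kernel on $\mathbb R^d$. No Stokes semigroup is used, and no fractional derivative is estimated in $L_{q_0}$. The density term is a time derivative and moves onto the test function. This is why smallness in $L_\infty$ suffices.
2. **One boundary estimate.** A commutator identity and Hardy's inequality replace the three interpolation estimates.
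3. **No linear theory on curved domains.** The shape of $\Omega_0$ enters only as the initial value of the deformation gradient.

A single contraction then works for all $r$. From the earlier papers we keep the exponents, the weight $1+t$, and the pressure-free form of the nonlinearity. Obtaining Lorentz estimates by interpolation in the time exponent is an idea from [DMT].

## 2. Notation and classical tools

**In Sections 2–5 the initial time is $t=1$**, so the weight $1+t$ becomes $t$. Spatial norms, and the pairing $(\cdot,\cdot)$, refer to $\mathbb R^d_+$ unless stated otherwise. A prime on a vector denotes its first $d-1$ components. Put
$$Y=L_{q_1}\cap L_{q_2},\qquad Y_0=L_{q_0}\cap L_{q_2}\subset Y,\qquad \mathbb T(u,P)=\mu Du-PI .$$

In time we use $L=L_{p,r}\subset L_p$ and $L'=L_{p',r'}$. A reader interested only in the $L_p$ theorem may take $L=L_p$ throughout. Note that $p>4$. Hölder's inequality gives
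$$\|k\|_{L_1(1,\infty)}\lesssim\|tk\|_L.\tag{3}$$
Minkowski's inequality and scaling give Hardy's inequality: for $\kappa\ge0$,
$$\Big\|\int_0^1\kappa(\nu)k(\nu t)\,d\nu\Big\|_L\lesssim\|k\|_L\int_0^1\kappa(\nu)\nu^{-1/p}\,d\nu.\tag{4}$$

Fix $\chi\in C_c^\infty(\frac12,\frac32)$ with $\chi(1)=1$. Let $E$ be a higher-order reflection from $\mathbb R^d_+$ to $\mathbb R^d$, so that $\|\nabla^kEf\|_q\lesssim\|\nabla^kf\|_q$ for $k=0,1,2$.

For functions vanishing at negative times, $\partial^{1/2}$ denotes the half derivative in time, with Laplace symbol $\lambda^{1/2}$. It is given by Marchaud's formula
$$\partial^{1/2}f(t)=c\int_{-\infty}^t\frac{f(t)-f(s)}{(t-s)^{3/2}}\,ds .$$
The integrals truncated near $s=t$ converge in distributions, and they converge in $L_p$ if $\partial^{1/2}f\in L_p$ [SKM, §§5–6].

**Theorem A** (flat half-space, zero initial data; [SS], see also [K, S1]). *Let $1<m,q<\infty$. Suppose that $F,G,H$ and $g=\operatorname{div}G$ vanish for $t<1$. Suppose also that $G,g,H$ and*
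$$\mathsf F=(F,\ G_t,\ \nabla g,\ \partial^{1/2}g,\ \nabla H,\ \partial^{1/2}H)$$
*lie in $e^{\gamma t}L_m(\mathbb R;L_q)$ for all $\gamma>0$. Then the problem*
$$w_t-\operatorname{div}\mathbb T(w,Q)=F,\qquad \operatorname{div}w=g,\qquad \mathbb T(w,Q)e_d=H\ \text{ on }\partial\mathbb R^d_+$$
*has a unique solution that vanishes for $t<1$ and has $w,w_t,\nabla^2w,\nabla Q$ in these spaces. It is given by formulas independent of $m$ and $q$, and*
$$\|e^{-\gamma t}(w_t,\nabla^2w,\nabla Q)\|_{L_m(L_q)}\lesssim\|e^{-\gamma t}\mathsf F\|_{L_m(L_q)} .$$

For large $\gamma$, this estimate comes from a bounded linear operator acting on the entries of $\mathsf F$ as independent functions ([S1]; see [S2, §1]). Real interpolation in $m$ therefore gives the estimate in Lorentz spaces. By parabolic scaling it holds for every $\gamma>0$ with the same constant. Letting $\gamma\to0$, we get
$$\|(w_t,\nabla^2w,\nabla Q)\|_{L_{m,\ell}(L_q)}\lesssim\|\mathsf F\|_{L_{m,\ell}(L_q)},\qquad 1\le\ell\le\infty.\tag{5}$$

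We also use four standard facts about function spaces, for $1<q<\infty$. Here $H^s_L$ is the Bessel potential space in time based on $L$.

* **(F1)** If $w$ is defined on $\mathbb R^d\times\mathbb R$ and vanishes for $t<0$, then $\|\partial^{1/2}\nabla w\|_{L(L_q)}\lesssim\|w_t-\Delta w\|_{L(L_q)}$ [PS].
* **(F2)** On $\mathbb R^d$, for $k=1,2$, the space $H_L^{k/2}(\mathbb R;L_q)\cap L(\mathbb R;W^k_q)$ embeds in $C_b(\mathbb R;B^{k-2/p}_{q,r})$. The map $f\mapsto\chi(t)e^{|t-1|\Delta}f$ is a bounded right inverse of the trace at $t=1$ [MV, PS].
* **(F3)** Functions in $H^{1/2}_L(\mathbb R;L_q)$ are continuous in time. Multiplication by $\mathbf 1_{t<1}$ is bounded on the subspace of those vanishing at $t=1$ [LMV].
* **(F4)** For $0<s<1/q$, odd extension is bounded from $B^s_{q,r}(\mathbb R^d_+)$ to $B^s_{q,r}(\mathbb R^d)$. For $1/q<s<1$, it is bounded on functions with zero boundary trace [T].

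Facts (F1)–(F3) are usually stated for $r=p$. They pass to $L_{p,r}$ by real interpolation in $p$; for (F3), interpolate the operator $z\mapsto\mathbf 1_{t<1}(z-\chi z(1))$.

Finally, for $\tau$ on $\mathbb R^d_+$ with odd extension $\tau^{\rm odd}$, put
$$[\tau]=\sum_{i=1}^2\|\tau^{\rm odd}\|_{B^{1-2/p}_{q_i,r}(\mathbb R^d)}.\tag{6}$$

## 3. Products

Let $\mathcal A=\{b\in L_{q_2}:\nabla b\in Y\}$, with norm $\|b\|_{\mathcal A}=\|\nabla b\|_Y$. Since $1/q_1-1/q_2=1/d$ and $q_2>d$, Sobolev's inequalities give $\mathcal A\subset L_{q_2}\cap L_\infty$. Since $1/q_0=1/q_1+1/q_2$, Hölder's inequality gives
$$\|bf\|_{Y_0}\lesssim\|b\|_{\mathcal A}\|f\|_Y,\qquad\text{and hence}\qquad \|\nabla(ab)\|_{Y_0}\lesssim\|a\|_{\mathcal A}\|b\|_{\mathcal A}.\tag{7}$$
Thus $\mathcal A$ is a Banach algebra. Its elements multiply each $W^1_{q_i}$, because $\|f\nabla b\|_{q_1}\le\|f\|_{q_2}\|\nabla b\|_d$ and $\|f\nabla b\|_{q_2}\le\|f\|_\infty\|\nabla b\|_{q_2}$.

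On the time interval $(1,\infty)$ define Banach spaces $V$, $X$ and $\mathcal M$ by
$$
\begin{aligned}
\|v\|_V&=\|v\|_{L(Y)}+\|tv_t\|_{L(Y)},\\
\|v\|_X&=\|v\|_V+\|t\nabla^2v\|_{L(Y)},\\
\|b\|_{\mathcal M}&=\|b(1)\|_{\mathcal A}+\|tb_t\|_{L(\mathcal A)} .
\end{aligned}
$$
Velocities will lie in $X$ and coefficients in $\mathcal M$. By (3), $\sup_t\|v\|_Y\lesssim\|v\|_V$ and $\sup_t\|b\|_{\mathcal A}\lesssim\|b\|_{\mathcal M}$. The product rule then shows that $\mathcal M$ is a Banach algebra, and we have
$$\|bv\|_V\lesssim\|b\|_{\mathcal M}\|v\|_V,\qquad \Big\|\int_1^t\nabla v\,ds\Big\|_{\mathcal M}\le\|v\|_X.\tag{8}$$

To take half derivatives, we extend $v\in X$ to $t<1$ by $\chi(t)v(2-t)$, and $b\in\mathcal M$ by $b(1)$. Let $Z$ be the space of functions on $\mathbb R^d_+\times\mathbb R$ that vanish for $t<\frac12$ and have finite norm
$$\|z\|_Z=\|t^{1/2}z\|_{L(Y)}+\|t\nabla z\|_{L(Y)}+\|\partial^{1/2}(tz)\|_{L(Y)} .$$

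**Lemma.**

(a) $\|\nabla v\|_Z\lesssim\|v\|_X$.

(b) $\|bz\|_Z+\|t\nabla(bz)\|_{L(Y_0)}\lesssim\|b\|_{\mathcal M}\|z\|_Z$.

(c) *Every $z\in Z$ is continuous in time with values in $Y$. If $z(1)=0$, then $z_+=\mathbf 1_{t>1}z$ satisfies $\|z_+\|_Z+\|\partial^{1/2}z_+\|_{L(Y)}\lesssim\|z\|_Z$.*

*Proof.* (a) Use the interpolation inequality $t^{1/2}\|\nabla v\|_Y\lesssim\|v\|_Y+t\|\nabla^2v\|_Y$, and apply (F1) to $E(tv)$.

(b) Let $\|b\|_{\mathcal M}=1$. By (7), only the half derivative needs an argument. Since $b_t=0$ for $t<1$ and $t^{-p'}\le t^{-1}$ for $t\ge1$, Hölder's inequality gives
$$\|b(t)\|_\infty\lesssim1,\qquad \|b(t)-b(s)\|_\infty\lesssim\big(\log(t/s)\big)^{1/p'}\quad(0<s<t).\tag{9}$$
By Marchaud's formula,
$$\partial^{1/2}(btz)=b\,\partial^{1/2}(tz)+c\int_0^t\frac{b(t)-b(s)}{(t-s)^{3/2}}\,s\,z(s)\,ds .$$
Put $k(s)=s^{1/2}\|z(s)\|_Y$ and substitute $s=\nu t$. The $Y$ norm of the integral is at most a constant times
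$$\int_0^1\frac{(\log(1/\nu))^{1/p'}\,\nu^{1/2}}{(1-\nu)^{3/2}}\,k(\nu t)\,d\nu .$$
The kernel is $O((1-\nu)^{-1/2-1/p})$ near $\nu=1$ and bounded near $\nu=0$. So (4) gives $\|\partial^{1/2}(btz)\|_{L(Y)}\lesssim\|z\|_Z$.

(c) The last estimate used only (9), which also holds for $\beta(t)=1/\max(1,t)$. Hence $\beta tz\in H^{1/2}_L(\mathbb R;Y)$, with norm $\lesssim\|z\|_Z$. This function equals $tz$ for $t\le1$ and $z$ for $t\ge1$. Now apply (F3), noting that $tz_+=tz-\mathbf 1_{t<1}\beta tz$ and $z_+=\beta tz-\mathbf 1_{t<1}\beta tz$. ∎

## 4. The linear estimate

For $t>1$ consider
$$
\begin{aligned}
u_t-\operatorname{div}\mathbb T(u,P)=K_t+F,\qquad \operatorname{div}u&=g=\operatorname{div}G&&\text{in }\mathbb R^d_+,\\
\mathbb T(u,P)e_d&=H&&\text{on }\partial\mathbb R^d_+,\\
u(1)&=u_0 .
\end{aligned}\tag{10}
$$

**Proposition.** *Assume $\operatorname{div}u_0=g(1)$, and put $\tau=(\mu(Du_0)e_d-H(1))'$. Suppose that*
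$$
\begin{aligned}
N={}&\|(K,G)\|_V+\|(g,H)\|_Z+\|t(F,\nabla H)\|_{L(Y_0)}\\
&+\|u_0-K(1)\|_{Y_0}+\sum_{i=1}^2\|u_0\|_{B^{2-2/p}_{q_i,r}}+[\tau]
\end{aligned}
$$
*is finite. Then (10) has a solution with $\|u\|_X\lesssim N$. On each bounded interval $(1,T)$, solutions are unique in $W^1_p(L_{q_1})\cap L_p(W^2_{q_1})$.*

*Proof.* **Step 1: existence and the weight.** Put
$$\bar u=\chi e^{|t-1|\Delta}Eu_0,\qquad \bar\tau=\chi e^{|t-1|\Delta}\tau^{\rm odd},\qquad \bar P=2\mu\partial_d\bar u_d-H_d .$$
By (F2), $\|\bar u\|_X+\|\bar\tau\|_Z\lesssim N$. Being odd, $\bar\tau$ vanishes on the boundary. So $(w,Q)=(u-\bar u,P-\bar P)$ must solve the problem of Theorem A with data
$$
\begin{aligned}
\tilde F&=K_t+F-\bar u_t+\operatorname{div}\mathbb T(\bar u,\bar P),&\qquad \tilde g&=g-\operatorname{div}\bar u,\\
\tilde G&=G-\bar u-\chi\,(G(1)-u_0),&\tilde H&=H-\mathbb T(\bar u,\bar P)e_d+(\bar\tau,0).
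\end{aligned}
$$
Here $\operatorname{div}\tilde G=\tilde g$, and $\tilde G,\tilde g,\tilde H$ vanish at $t=1$. Replace all four data by zero for $t<1$. Parts (a) and (c) of the Lemma show that Theorem A applies with $m=p$ and $q=q_1,q_2$, and that
$$\|t\tilde F\|_{L(Y)}+\|\tilde G\|_V+\|(\tilde g,\tilde H)\|_Z\lesssim N .$$
This gives $w$, and hence $u$.

The pair $(tw,tQ)$ solves the same problem with data $t\tilde F+w$, $t\tilde G$, $t\tilde g$, $t\tilde H$. Hence (5) yields
$$\|t(u_t,\nabla^2u)\|_{L(L_q)}\lesssim N+\|u\|_{L(L_q)},\qquad q=q_1,q_2.\tag{11}$$
It remains to bound the last term.

**Step 2: a duality identity.** Let $q=q_1$ and $f\in C_c^\infty(\mathbb R^d_+\times(1,T))$. Theorem A, with time reversed, gives a solution of
$$-\varphi_t-\operatorname{div}\mathbb T(\varphi,\pi)=f,\quad \operatorname{div}\varphi=0,\quad \mathbb T(\varphi,\pi)e_d|_{\partial\mathbb R^d_+}=0,\quad \varphi(T)=0 .$$
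By (5), the function $a(t)=\|(\varphi_t,\nabla^2\varphi,\nabla\pi)(t)\|_{q'}$ satisfies $\|a\|_{L'}\lesssim\|f\|_{L'(L_{q'})}$.

Put $P_1=2\mu\partial_du_d-H_d$ and $\pi_1=2\mu\partial_d\varphi_d$. The boundary conditions say that $P-P_1$ and $\pi-\pi_1$ have zero trace. A function on $\mathbb R^d_+$ with zero trace and gradient in $L_m$, $1<m<\infty$, is a limit of $C_c^\infty(\mathbb R^d_+)$ functions in the norm $\|\nabla\cdot\|_m$: cut off and use Hardy's inequality. Since $\varphi$ and $u-G$ are divergence free, it follows that
$$(\nabla(P-P_1),\varphi)=0,\qquad (u-G,\nabla(\pi-\pi_1))=0 .$$
Now integrate by parts, writing the boundary term $-\int_{\partial\mathbb R^d_+}H\cdot\varphi$ as $\int_{\mathbb R^d_+}\partial_d(H\cdot\varphi)$. We get
$$
\begin{aligned}
((u-K)_t,\varphi)&=(F+\partial_dH,\varphi)+(H,\partial_d\varphi)-\mu(Du,\nabla\varphi),\\
(u,f+\varphi_t)&=\mu(\nabla u,D\varphi)-(g,\pi_1)+(G,\nabla(\pi-\pi_1)).
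\end{aligned}
$$
The viscous terms cancel in the sum. Integrating the sum in time gives
$$
\begin{aligned}
\int_1^T(u,f)\,dt={}&(u_0-K(1),\varphi(1))+\int_1^T\Big[(F+\partial_dH,\varphi)+(H-2\mu ge_d,\partial_d\varphi)\Big]dt\\
&+\int_1^T\Big[(G,\nabla(\pi-\pi_1))-(K,\varphi_t)\Big]dt .
\end{aligned}\tag{12}
$$
This computation is valid for any solution in $W^1_p(1,T;L_q)\cap L_p(1,T;W^2_q)$. With zero data it proves the uniqueness claim.

**Step 3: decay.** Let $\psi=-(\partial_t+\Delta)E\varphi$. Then $\|\psi(t)\|_{q'}\lesssim a(t)$, and Duhamel's formula for the heat equation on $\mathbb R^d$ gives
$$E\varphi(s)=\int_s^Te^{(t-s)\Delta}\psi(t)\,dt .$$
Insert this in the first line of (12), and move the heat kernel onto the data, extended by zero to $\mathbb R^d$. Since $d(1/q_0-1/q_1)=\theta$, we have
$$\|e^{t\Delta}k\|_q\lesssim(1+t)^{-\theta/2}\|k\|_{Y_0},\qquad \|\nabla e^{t\Delta}k\|_q\lesssim t^{-1/2}\|k\|_q .$$
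Therefore $\big|\int_1^T(u,f)\,dt\big|\lesssim\int_1^Ta(t)R(t)\,dt$, where
$$
\begin{aligned}
R(t)={}&t^{-\theta/2}\|u_0-K(1)\|_{Y_0}+\int_1^t(1+t-s)^{-\theta/2}\|(F,\nabla H)(s)\|_{Y_0}\,ds\\
&+\int_1^t(t-s)^{-1/2}\|(g,H)(s)\|_q\,ds+\|(K,G)(t)\|_q .
\end{aligned}
$$
Each of the four terms has $L$ norm $\lesssim N$.

* For the first, $t^{-\theta/2}\in L(1,\infty)$ because $\theta/2>1/p$.
* The second is the convolution of the same kernel with a function whose $L_1$ norm is $\lesssim N$, by (3).
* For the third, use (4) with $k(s)=s^{1/2}\|(g,H)(s)\|_q$ and $\kappa(\nu)=(1-\nu)^{-1/2}\nu^{-1/2}$. The integral in (4) converges because $p>2$.
* The fourth is part of $N$.

Taking the supremum over $f$ and $T$ gives $\|u\|_{L(L_{q_1})}\lesssim N$. This closes (11) for $q_1$. The Sobolev inequality $\|u\|_{q_2}\lesssim\|u\|_{q_1}+\|\nabla^2u\|_{q_1}$ then closes it for $q_2$. ∎

## 5. Proof of the Theorem

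**Labelling the particles by the half-space.** By the trace theorem, $\tilde h=e^{-y_d(1-\Delta')^{1/2}}h$ extends $h$ to $\mathbb R^d_+$ with norm $\lesssim\varepsilon$ in $W^2_{q_1}\cap W^2_{q_2}$. Put $\Psi(y)=y+\tilde h(y)e_d$. Then $\|\nabla\Psi-I\|_{\mathcal A}\lesssim\varepsilon$. For small $\varepsilon$, the map $\Psi:\mathbb R^d_+\to\Omega_0$ is bi-Lipschitz, and $(\nabla\Psi)^{-1}\in I+\mathcal A$.

We have $\nabla(W\circ\Psi)=((\nabla W)\circ\Psi)\nabla\Psi$. By the multiplier properties of $\mathcal A$, composition with $\Psi$ therefore preserves, up to constants, the norms of $L_q$ and $W^2_{q_i}$ and the seminorm $\|\nabla^2\cdot\|_Y$. By interpolation it also preserves the Besov norms in the Theorem.

It thus suffices to find $v(y,t)=W(\Psi(y),t-1)$ with $\|v\|_X\lesssim\sigma$. The $C_b$ bound then follows from (F2).

Put $u_0=U_0\circ\Psi$ and $\rho=\rho_0\circ\Psi$. By the chain rule, (1) keeps its form on $\mathbb R^d_+$, with $v,\rho,e_d$ in place of $W,\rho_0,n$, and with
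$$A=(I+B)^{-1},\qquad B=\nabla\Psi-I+\int_1^t\nabla v\,ds.\tag{13}$$
Multiply the momentum equation and the boundary condition by $(I+B)^\top$. Multiply the divergence equation by $\det(I+B)$, and use Piola's identity $\operatorname{tr}(\nabla v\,J)=\operatorname{div}(Jv)$ for the adjugate $J=\operatorname{adj}(I+B)$. The result is (10) with $u=v$ and
$$
\begin{gathered}
K=(1-\rho)v,\qquad G=(I-J)v,\qquad g=\operatorname{tr}(\nabla v\,(I-J)),\\
F=-\rho B^\top v_t+(I+B)^\top\operatorname{div}_AS-\mu\operatorname{div}Dv,\\
H=\mu(Dv)e_d-(I+B)^\top SA^\top e_d .
\end{gathered}\tag{14}
$$

**The nonlinear terms.** For small $\delta>0$ let
$$\mathcal B=\{v\in X:\ v(1)=u_0,\ \|v\|_X\le\delta\}.$$
This set is closed, and it contains $\chi e^{(t-1)\Delta}Eu_0$ if $\sigma_0$ is small compared with $\delta$. For $v\in\mathcal B$, (8) gives $\|B\|_{\mathcal M}\lesssim\varepsilon+\delta$. Hence $A-I=\sum_{k\ge1}(-B)^k$ converges in the algebra $\mathcal M$.

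Let $b,\tilde b$ stand for fixed polynomials, without constant term, in the entries of $B$ and $A-I$. Each has $\mathcal M$ norm $\lesssim\varepsilon+\delta$ and is a Lipschitz function of $v\in\mathcal B$ with values in $\mathcal M$. With $\partial$ denoting a spatial derivative, the components of (14) are finite sums of terms of the following forms:
$$G:\ bv;\qquad g,H:\ b\,\partial v;\qquad F:\ \rho bv_t,\quad b\,\partial^2v,\quad \partial(b\,\partial v),\quad \tilde b\,\partial(b\,\partial v).$$
So (7), (8) and parts (a) and (b) of the Lemma give
$$\|(K,G)\|_V+\|(g,H)\|_Z+\|t(F,\nabla H)\|_{L(Y_0)}\lesssim(\varepsilon+\delta)\|v\|_X.\tag{15}$$
The terms are multilinear in $b,\tilde b,v$. Hence the difference of the data belonging to $v_1,v_2\in\mathcal B$ satisfies (15) with $\|v_1-v_2\|_X$ in place of $\|v\|_X$.

**The initial terms.** At $t=1$, the values of $K,G,g,H$ are the same for all $v\in\mathcal B$. We have
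$$u_0-K(1)=\rho u_0,\qquad \operatorname{div}u_0-g(1)=\det(\nabla\Psi)\,(\operatorname{div}U_0)\circ\Psi=0 .$$
The function $\tau$ of the Proposition is
$$\tau_0=\mu\Big((\nabla\Psi)^\top\,\big((DU_0)\circ\Psi\big)\,(\nabla\Psi)^{-\top}e_d\Big)'.\tag{16}$$
Elements of $\mathcal A$ multiply $L_{q_i}$ and $W^1_{q_i}$, so $\tau_0$ has norm $\lesssim\sigma$ in $B^{1-2/p}_{q_i,r}$. On the boundary, $(\nabla\Psi)^{-\top}e_d$ is normal to $\partial\Omega_0$ and $\partial_j\Psi$ is tangent for $j<d$. Thus $\tau_0$ vanishes there, by (2). Now (F4) gives $[\tau_0]\lesssim\sigma$. In the borderline case this bound holds by the definition of $\sigma$.

**Existence.** For $v\in\mathcal B$, let $\Phi(v)$ be the solution of (10) with data (14). The Proposition gives
$$
\begin{aligned}
\|\Phi(v)\|_X&\le C_1\sigma+C_1(\varepsilon+\delta)\|v\|_X,\\
\|\Phi(v_1)-\Phi(v_2)\|_X&\le C_1(\varepsilon+\delta)\|v_1-v_2\|_X .
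\end{aligned}
$$
Choose $\varepsilon,\delta$ with $C_1(\varepsilon+\delta)\le\frac12$, and then $\sigma_0$ with $4C_1\sigma_0\le\delta$. Then $\Phi$ is a contraction of $\mathcal B$. Its fixed point $v$ solves the problem and satisfies $\|v\|_X\le2C_1\sigma\le\delta/2$.

**Uniqueness.** Since $L_{p,r}\subset L_p$ and $B^s_{q,r}\subset B^s_{q,p}$, we may take $r=p$, after decreasing $\varepsilon$ and $\sigma_0$. Let $v^*$ be another solution. Suppose that $T_0=\sup\{T\ge1:v^*=v\text{ on }[1,T]\}$ is finite.

For $T>T_0$, let $e$ equal $v^*-v$ on $[T_0,T]$, its even reflection about $T$ on $[T,2T-T_0]$, and zero elsewhere. Then $\|e\|_X\to0$ as $T\downarrow T_0$. Fix $T>T_0$ with $v+e\in\mathcal B$, and note that $v+e=v^*$ on $(1,T)$.

The data (14) on $(1,T)$ depend only on the velocity on $(1,T)$. By the uniqueness part of the Proposition, every iterate $\Phi^k(v+e)$ therefore equals $v^*$ on $(1,T)$. These iterates converge to $v$. So $v=v^*$ on $(1,T)$, which contradicts the definition of $T_0$. ∎

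## 6. The two adjustments to the statement are necessary

This section is not used in the proof.

**Compatibility.** Suppose that a solution satisfies the estimate of the Theorem with a small right-hand side. Then $\nabla W$ is continuous up to the initial time and the boundary, so (1) implies (2).

In the notation of Section 5, put $z=((I+B)^\top SA^\top e_d)'$. The Lemma gives $\|z\|_Z\lesssim\|v\|_X$, and the boundary condition says that $z$ has zero boundary trace for $t>1$. Hence $\chi(t)z^{\rm odd}(1+|t-1|)$ belongs to the space in (F2) with $k=1$. Its value at $t=1$ is $\tau_0^{\rm odd}$, so $[\tau_0]\lesssim\|v\|_X$. Thus smallness of $[\tau_0]$ follows from the conclusion, also at the borderline exponent.

**Regularity of $h$.** Let $p<q_2$. We show that smallness of $h$ in $W^{2-1/p}_{q_1}\cap W^{2-1/p}_{q_2}$ does not give even a local solution in the stated class.

Choose $\alpha$ with $1-1/p<\alpha<1-1/q_2$. Take a small $h\in C_c^{1,\alpha}$ with $h(0)=0$ and $\nabla h(0)=0$, such that $\nabla h\notin W^{1-1/q_2}_{q_2}$ on any neighbourhood of $0$. A primitive of a Weierstrass function, corrected by an affine function and cut off, will do. This $h$ is small in both spaces $W^{2-1/p}_{q_i}$.

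Let $U$ be smooth, compactly supported and divergence free, with $\nabla U(0)=\operatorname{diag}(1,\dots,1,1-d)$. Let $\omega$ be the tangential part of $(DU)n$ on $\partial\Omega_0$. Then $\omega\in C_c^\alpha$ and $\omega(0)=0$. For boundary points $x,y$ we have $|n(y)\cdot(x-y)|\lesssim|x-y|^{1+\alpha}$. So Whitney's extension theorem gives an antisymmetric matrix field $\zeta\in C_c^{2,\alpha}$ with
$$\zeta=0,\qquad\nabla\zeta=0,\qquad\nabla^2\zeta_{ij}=(\omega_in_j-\omega_jn_i)\,n\otimes n\qquad\text{on }\partial\Omega_0 .$$
The field $\operatorname{div}\zeta$ is divergence free, and its gradient on the boundary is $\omega\otimes n$. Hence $U_0=\eta\,(U-\operatorname{div}\zeta)\in C_c^{1,\alpha}$ satisfies (2), and its norm $\sigma$ tends to $0$ with $\eta>0$.

Suppose that a solution existed. The matrix $M=(\nabla\xi)^\top SA^\top$ would be continuous in $(x,t)$ and would lie in $W^1_{q_2}(\Omega_0)$ for almost every $t$. The boundary condition reads $Mn=Pn$. At $x=0$ and the initial time, $M=\mu\eta DU(0)$, and $n$ belongs to a simple eigenvalue. Nearby, $n$ is therefore a smooth function of $M$. The trace theorem then gives $n\in W^{1-1/q_2}_{q_2}$ near $0$, contrary to the choice of $h$.
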